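\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath, amsthm}

\numberwithin{equation}{section}

\newtheorem*{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[The Pr\"ufer angle and surfaces of revolution]{The Pr\"ufer angle and eigenvalue maximizing surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ariturk proved that two coaxial circles bound an embedded surface of revolution with the largest possible first Dirichlet eigenvalue, and that nearby circles bound only one such surface.
We give a short and elementary proof.
The idea is to parametrize each meridian by the Pr\"ufer angle of its first eigenfunction.
The eigenvalue can then be read off from the speed of the meridian, and the eigenfunction drops out of the problem.
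\end{abstract}

\maketitle

\section{Introduction}
Let $P$ and $Q$ be distinct circles in $\R^3$ with the same axis.
We write $\cS$ for the class of compact, smoothly immersed surfaces of revolution whose two boundary components are $P$ and $Q$.
Closed components are excluded, since they would make the first eigenvalue zero.
The first Dirichlet eigenvalue of the Laplace-Beltrami operator on a surface $\Sigma$ is denoted by $\lambda_1(\Sigma)$.
Our purpose is to give a simple proof of the following result of Ariturk \cite{A1}.

\begin{Theorem}
The supremum of $\lambda_1$ over $\cS$ is attained by an embedded surface.
Moreover, there is an $\epsilon>0$, depending only on $P$, such that the maximizing surface is unique and connected whenever the distance from $P$ to $Q$ is less than $\epsilon$.
\end{Theorem}

Abreu and Freitas bounded the invariant eigenvalues of spheres of revolution in $\R^3$ in terms of those of a flat disc \cite{AF}.
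Colbois, Dryden, and El Soufi treated higher dimensions \cite{CDE}.
Ariturk showed that a flat disc and a flat annulus maximize every Dirichlet eigenvalue among surfaces of revolution with the same boundary \cite{A2,A3}.
He also obtained maximizers with rectifiable meridians for higher eigenvalues, and proved that they converge to a catenoid when that catenoid is the unique area minimizer \cite{A4}.

The only earlier proof of the theorem that we know is the one in \cite{A1}.
It extends $\lambda_1$ to Lipschitz curves and finds a maximizer among them.
The maximizer is shown to be simple and $C^1$ by removing loops, inserting chords, and inverting in circles.
Smoothness is then obtained by differentiating the eigenvalue.
Uniqueness comes from a continuation argument for the Euler-Lagrange system and the inverse function theorem for a rescaled shooting map.

We keep three ideas from that paper: the reduction to meridians, the comparison with a flat annulus with a small hole, and the use of the Arzel\`a-Ascoli theorem.
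The steps listed above are avoided by taking the angle of Pr\"ufer \cite{P} as the parameter of the meridian.
This angle is a classical tool for comparing eigenvalues; see Tiwari \cite{T} for a recent geometric application.
Here it converts the theorem into an elementary problem of optimal control.
Our treatment of that problem borrows the compactness argument of Filippov \cite{F}, the separation argument behind the maximum principle of Pontryagin \cite{PBGM}, and the integration by parts in the sufficiency theorem of Mangasarian \cite{M}.
Each of these arguments is short in our setting and is given in full, so no result from the works cited is assumed.

We now describe the new problem.
Let $\R^2_+=\{(x,y) : x>0\}$ be an open half-plane bounded by the axis, with $x$ the distance to the axis.
It meets $P$ and $Q$ at points $p$ and $q$, and $|p-q|$ is the distance between the circles.
We choose the origin so that $p=(R,0)$.
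The connected surfaces in $\cS$ are those generated by rotating a smooth regular curve from $p$ to $q$ in $\R^2_+$.
Every other surface in $\cS$ consists of two topological discs, whose meridians run from $p$ and $q$ to the axis.

For $x>0$ and real $t$, set
\[
	c(x,t) = \frac{x}{\cos^2 t + x^2 \sin^2 t}.
\]
This function is smooth and positive.

\begin{Lemma}
\label{prufer}
Let $\Sigma$ be the surface generated by a compact smooth regular arc immersed in $\R^2_+$, and let $\nu>0$.
Then $\lambda_1(\Sigma)=\nu^{-2}$ if and only if the arc has a smooth, orientation preserving reparametrization $\gamma=(F,G):[0,\pi] \to \R^2_+$ such that, for all $t$,
\begin{equation}
\label{speed}
	|\gamma'(t)| = \nu \, c(F(t),t).
\end{equation}
\end{Lemma}

This suggests the following definitions.
A \emph{path} is a Lipschitz map $\gamma=(F,G):[0,\pi] \to \R^2_+$, and $\cR$ is the set of paths from $p$ to $q$.
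Put
\[
	M(\gamma) = \esssup_{0 \le t \le \pi} \frac{|\gamma'(t)|}{c(F(t),t)},
	\qquad
	\mu = \inf \Big\{ M(\gamma) : \gamma \in \cR \Big\}.
\]
A \emph{minimizer} is a path in $\cR$ with $M=\mu$.
By Lemma \ref{prufer}, each connected $\Sigma$ in $\cS$ is generated by a path $\gamma$ in $\cR$ with
\begin{equation}
\label{bound}
	\lambda_1(\Sigma)^{-1/2} = M(\gamma) \ge \mu.
\end{equation}
Let $D$ be the flat disc bounded by $P$, and let $\mu_D=\lambda_1(D)^{-1/2}$.
As in \cite{A1}, the disconnected surfaces are handled by comparison with a flat disc.

\begin{Lemma}
\label{disc}
Every disconnected $\Sigma$ in $\cS$ satisfies $\lambda_1(\Sigma) \le \lambda_1(D)$.
\end{Lemma}

The other two lemmas concern only the functional $M$.

\begin{Lemma}
\label{exreg}
If $\mu<\mu_D$, then $\mu>0$ and a minimizer exists.
Every minimizer is smooth and injective, and satisfies \eqref{speed} with $\nu=\mu$.
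\end{Lemma}

\begin{Lemma}
\label{unique}
There is an $\epsilon>0$, depending only on $p$, such that if $|p-q|<\epsilon$, then $\mu<\mu_D$ and there is only one minimizer.
\end{Lemma}

These lemmas yield the theorem.
Suppose first that $\mu<\mu_D$.
By Lemmas \ref{prufer} and \ref{exreg}, a minimizer generates a connected embedded surface in $\cS$ with first eigenvalue $\mu^{-2}>\lambda_1(D)$.
By \eqref{bound} and Lemma \ref{disc}, this surface is maximizing, and every maximizing surface is connected and generated by a minimizer.
In particular, Lemma \ref{unique} gives the second assertion of the theorem.

The first assertion is symmetric in $P$ and $Q$, so in proving it we may assume that the radius of $P$ is at least that of $Q$.
Only the case $\mu \ge \mu_D$ remains.
In this case \eqref{bound} and Lemma \ref{disc} give $\lambda_1 \le \lambda_1(D)$ on all of $\cS$.
The circles cannot be coplanar, because the flat annulus between them would be a proper subdomain of $D$ and would have a strictly larger eigenvalue.
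So the flat discs bounded by $P$ and $Q$ are disjoint.
Their union is an embedded surface in $\cS$ with first eigenvalue $\lambda_1(D)$, and is therefore maximizing.

\section{Existence}

This section contains the proofs of Lemmas \ref{prufer} and \ref{disc} and the construction of a minimizer.

\begin{proof}[Proof of Lemma \ref{prufer}]
Let $s \in [0,L]$ be arc length, and let $f(s)$ be the distance to the axis.
Let $v$ be the solution of
\[
	(fv')' = -\nu^{-2} f v, \qquad v(0)=0, \qquad v'(0)=1.
\]
The first eigenvalue of $\Sigma$ is simple, and it is the only one with a positive eigenfunction.
In particular that eigenfunction is invariant under rotation.
Hence $\lambda_1(\Sigma)=\nu^{-2}$ if and only if $L$ is the first positive zero of $v$.

Since $v$ and $v'$ have no common zero, there are smooth functions $\rho>0$ and $\tau$ with $\tau(0)=0$ such that
\[
	v = \rho \sin \tau, \qquad \nu f v' = \rho \cos \tau.
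\]
Then
\[
	\rho^2 \tau' = \nu f (v')^2 - \nu v (fv')' = \frac{\rho^2}{\nu} \bigg( \frac{\cos^2 \tau}{f} + f \sin^2 \tau \bigg),
\]
so $\tau$ is the unique solution of
\begin{equation}
\label{angle}
	\tau' = \frac{1}{\nu \, c(f,\tau)}, \qquad \tau(0)=0.
\end{equation}
As $\tau'>0$, we conclude that $\lambda_1(\Sigma)=\nu^{-2}$ if and only if $\tau(L)=\pi$.
On the other hand, an increasing parameter $t=t(s)$ with $t(0)=0$ gives the arc the speed \eqref{speed} exactly when it solves \eqref{angle}, that is, when $t=\tau$.
This parameter ranges over $[0,\pi]$ if and only if $\tau(L)=\pi$.
\end{proof}

The next lemma is the only a priori estimate we need.
In its proof, the meridian of a flat annulus serves as a barrier between a path and the axis.

\begin{Lemma}
\label{confine}
Let $0<\nu<\mu_D$.
There is a compact convex set $K \subset \R^2_+$, depending only on $p$ and $\nu$, which contains every path $\gamma$ with $\gamma(0)=p$ and $M(\gamma) \le \nu$.
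\end{Lemma}

\begin{proof}
Let $A_a$ be the annulus obtained by removing from $D$ a concentric disc of radius $a$.
It is well known that $\lambda_1(A_a) \to \lambda_1(D)$ as $a \to 0$.
Indeed, the radial cutoff which is $0$ for $r \le a$, is $1$ for $r \ge \sqrt a$, and is affine in $\log r$ in between has Dirichlet energy $4\pi/|\log a|$.
Its product with the first eigenfunction of $D$ therefore converges to that eigenfunction in $H^1$.

Fix $a<\min(1,R)$ so small that $\nu_a=\lambda_1(A_a)^{-1/2} \ge \nu$.
Lemma \ref{prufer}, applied to $A_a$, gives a function $\xi$ on $[0,\pi]$ which decreases from $R$ to $a$ and satisfies $\xi' = -\nu_a \, c(\xi,t)$.
Let $\gamma=(F,G)$ be a path as in the statement.
Then $F' \ge -\nu \, c(F,t)$ almost everywhere.
So for some constant $k$, which may depend on $\gamma$, we have almost everywhere
\[
	(\xi-F)' \le \nu \Big( c(F,t) - c(\xi,t) \Big) \le k \, |\xi-F|.
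\]
Since $\xi(0)=F(0)$, Gr\"onwall's inequality shows that the positive part of $\xi-F$ vanishes.
Thus $F \ge \xi \ge a$.
It follows that $c(F,t) \le F/a^2$, so $|\gamma'| \le \nu |\gamma| / a^2$ and hence $|\gamma| \le R e^{\pi \nu/a^2}$.
We may take
\[
	K = \Big\{ (x,y) : x \ge a, \ |(x,y)| \le R e^{\pi \nu/a^2} \Big\}. \qedhere
\]
\end{proof}

\begin{Lemma}
\label{exist}
If $\mu<\mu_D$, then a minimizer exists and $\mu>0$.
\end{Lemma}

\begin{proof}
Fix $\nu$ in $(\mu,\mu_D)$, and take paths $\gamma_n=(F_n,G_n)$ in $\cR$ with $M(\gamma_n) \le \nu$ and $M(\gamma_n) \to \mu$.
For $t_1<t_2$,
\[
	|\gamma_n(t_2)-\gamma_n(t_1)| \le M(\gamma_n) \int_{t_1}^{t_2} c(F_n(t),t) \,dt.
\]
By Lemma \ref{confine} the paths lie in $K$, so they are uniformly Lipschitz.
By the Arzel\`a-Ascoli theorem, a subsequence converges uniformly to a path $\alpha$ in $\cR$.
The inequality passes to the limit and gives $M(\alpha) \le \mu$.
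Finally, $M(\alpha)>0$ because $p \neq q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{disc}]
Suppose that $\nu=\lambda_1(\Sigma)^{-1/2}<\mu_D$, and consider the meridian of $\Sigma$ which runs from $p$ to the axis.
By domain monotonicity, each of its compact initial arcs in $\R^2_+$ generates a surface with first eigenvalue at least $\nu^{-2}$.
By Lemma \ref{prufer}, such an arc can be parametrized as a path with $M \le \nu$.
Lemma \ref{confine} now keeps all of these arcs in one compact subset of $\R^2_+$, which is impossible because the meridian reaches the axis.
\end{proof}

\section{Regularity}

To finish the proof of Lemma \ref{exreg}, we show that a minimizer solves a first order system with smooth coefficients.
Here and in the next section, once a minimizer $\alpha=(F,G)$ is fixed, $c$ and $c_x=\partial c/\partial x$ are evaluated at $(F(t),t)$ unless other arguments are shown.
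We write $e_1=(1,0)$ and use subscripts for the components of vectors.

\begin{Lemma}
\label{ode}
Let $\alpha$ be a minimizer.
There is a nowhere vanishing Lipschitz map $\zeta:[0,\pi] \to \R^2$ such that, almost everywhere,
\begin{equation}
\label{system}
	\alpha' = \mu \, c \, \frac{\zeta}{|\zeta|}, \qquad \zeta' = -\mu \, c_x \, |\zeta| \, e_1.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\| \cdot \|$ be the norm of $L^\infty([0,\pi];\R^2)$.
Put $u=\alpha'/c$, so that $\|u\|=\mu>0$.
For $h$ in $L^\infty([0,\pi];\R^2)$, let $\eta$ be the Lipschitz solution of the linear equation
\[
	\eta' = c_x \eta_1 u + c h, \qquad \eta(0)=0.
\]
Then $Th=\eta(\pi)$ defines a linear map $T$ with values in $\R^2$.

We claim that $Tu$ does not belong to the convex set
\[
	B = \Big\{ Tw : \|w\|<\mu \Big\}.
\]
Suppose that $Tw=Tu$ with $\|w\|<\mu$, and take $h=w-u$.
Then $\eta(\pi)=0$, so $\alpha+s\eta$ is in $\cR$ for small $s>0$.
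By Taylor's formula and the equation for $\eta$,
\[
	\alpha' + s\eta' = c(F+s\eta_1,t) \, (u+sh) + O(s^2),
\]
uniformly for almost every $t$.
Since $u+sh=(1-s)u+sw$, we get
\[
	M(\alpha+s\eta) \le (1-s)\mu + s\|w\| + O(s^2).
\]
This is less than $\mu$ for small $s>0$, a contradiction which proves the claim.

A point outside a convex subset of the plane can be weakly separated from it by a line.
So there is a nonzero $z$ in $\R^2$ with $z \cdot Tw \le z \cdot Tu$ whenever $\|w\|<\mu$.
By scaling $w$, the same holds when $\|w\|=\mu$.
Let $\zeta$ be the Lipschitz solution of
\begin{equation}
\label{adjoint}
	\zeta' = -c_x (\zeta \cdot u) \, e_1, \qquad \zeta(\pi)=z.
\end{equation}
This equation is linear and homogeneous with bounded coefficients, so $\zeta$ never vanishes.
For every $h$ we have $(\zeta \cdot \eta)' = c \, \zeta \cdot h$, and hence
\[
	z \cdot Th = \int_0^\pi c \, \zeta \cdot h \,dt.
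\]
The choice $w=\mu \zeta/|\zeta|$ now gives
\[
	\int_0^\pi c \, \Big( \mu |\zeta| - \zeta \cdot u \Big) \,dt \le 0.
\]
Because $|u| \le \mu$, the integrand is non-negative, and it vanishes only where $u=\mu\zeta/|\zeta|$.
This identity therefore holds almost everywhere.
Together with \eqref{adjoint}, it is \eqref{system}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exreg}]
The first statement is Lemma \ref{exist}.
Let $\alpha=(F,G)$ be any minimizer, and take $\zeta$ from Lemma \ref{ode}.
The right sides of \eqref{system} are smooth functions of $(t,\alpha,\zeta)$ in the region where $F>0$ and $\zeta \neq 0$.
So $(\alpha,\zeta)$ is $C^1$, and by induction smooth, on $[0,\pi]$.
The first equation gives $|\alpha'|=\mu c$.

The second equation shows that $\zeta_2$ is constant.
If $\zeta_2 \neq 0$, then $G'$ never vanishes.
If $\zeta_2=0$, then $\zeta_1$ never vanishes, and neither does $F'$.
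In both cases one coordinate of $\alpha$ is strictly monotone, so $\alpha$ is injective.
\end{proof}

\section{Uniqueness}

When $q$ is near $p$, the number $\mu$ is small.
We show that a nonzero difference of two minimizers would then violate Wirtinger's inequality.

\begin{proof}[Proof of Lemma \ref{unique}]
Let $K$ be the set given by Lemma \ref{confine} for $\nu=\mu_D/2$.
The positive constants $C_1$, $C_2$, $C_3$ below depend only on $p$.
If $|p-q| \le R/2$, then the affine path from $p$ to $q$ stays in the strip $R/2 \le x \le 3R/2$, where $c$ has a positive lower bound.
Hence
\begin{equation}
\label{small}
	\mu \le C_1 |p-q|.
\end{equation}
Take $\epsilon \le R/2$ with $C_1 \epsilon \le \mu_D/2$, and assume that $|p-q|<\epsilon$.
Then $\mu<\mu_D/2$, so minimizers exist and all of them lie in $K$.

Let $\alpha=(F,G)$ and $\beta=\alpha+\delta$ be minimizers, and let $\zeta$ be the map which Lemma \ref{ode} associates to $\alpha$.
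Taylor's formula for $c^2$ on $K$ gives
\[
	|\beta'|^2 - |\alpha'|^2 = \mu^2 \Big( c(F+\delta_1,t)^2 - c^2 \Big) \le 2\mu^2 c \, c_x \delta_1 + C_2 \mu^2 |\delta|^2.
\]
The left side equals $|\delta'|^2 + 2\alpha' \cdot \delta'$.
We multiply by the positive function $m=|\zeta|/c$.
By \eqref{system}, we have $m\alpha'=\mu\zeta$ and $\mu \, m \, c \, c_x \delta_1 = -\zeta' \cdot \delta$, so
\[
	m|\delta'|^2 + 2\mu \, (\zeta \cdot \delta)' \le C_2 \mu^2 m |\delta|^2.
\]
Since $\delta$ vanishes at both endpoints, integration yields
\[
	\int_0^\pi m |\delta'|^2 \,dt \le C_2 \mu^2 \int_0^\pi m |\delta|^2 \,dt.
\]

On $K$, the functions $c$, $1/c$, and $c_x$ are bounded.
Also $|(\log|\zeta|)'| \le \mu_D |c_x|$ by \eqref{system}.
Therefore $\max m \le C_3 \min m$.
Using Wirtinger's inequality on $[0,\pi]$, we obtain
\[
	\int_0^\pi |\delta|^2 \,dt \le \int_0^\pi |\delta'|^2 \,dt \le C_2 C_3 \mu^2 \int_0^\pi |\delta|^2 \,dt.
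\]
Decrease $\epsilon$ so that $C_1^2 C_2 C_3 \epsilon^2<1$.
Then $C_2C_3\mu^2<1$ by \eqref{small}, and so $\delta=0$.
\end{proof}

\end{document}
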